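\documentclass[11pt, letterpaper]{article}
\usepackage{amssymb, amsthm, amsmath, fullpage, enumerate, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\sci}{\chi_{s}'(G)}
\newcommand{\err}{\Delta^{2/3}(\log\Delta)^{1/3}}
\DeclareMathOperator{\Resp}{Resp}

\tikzset{
big/.style={inner sep=2pt, circle, fill},
small/.style={inner sep=2pt, circle, fill=white, draw}
}

\begin{document}

\title{On the Strong Chromatic Index of Degenerate Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strong chromatic index $\sci$ is the smallest number of induced matchings that partition the edges of a graph $G$.
Among $2$-degenerate graphs with maximum degree $\Delta$, it can be as large as $4\Delta-4$, while a series of papers has brought the upper bound down from $10\Delta-10$ to $(5-o(1))\Delta$.
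We close this gap asymptotically by proving that every such graph satisfies $\sci\leq(4+o(1))\Delta$.
For $k$-degenerate graphs, we lower the coefficient of $\Delta$ in the best known bound from $4k-2$ to $3k-1$.
Finally, we show that the coefficient $2k$, which is correct for $k\leq 2$, is too small for every $k\geq3$.
\end{abstract}

\section{Introduction}

Two distinct edges of a graph $G$ \emph{conflict} if they share an endpoint or are joined by an edge.
An edge-coloring is \emph{strong} if conflicting edges always get different colors, so that each color class is an induced matching.
The fewest colors in such a coloring is the \emph{strong chromatic index} $\sci$, a parameter that goes back to Fouquet and Jolivet~\cite{FJ}.
Throughout, $\Delta$ is the maximum degree of $G$, and we assume $\Delta\geq2$.
In general $\sci$ can be quadratic in $\Delta$; Erd\H{o}s and Ne\v{s}et\v{r}il~\cite{EN} conjectured that it is at most $\frac54\Delta^2$.

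For sparse graphs the growth is linear in $\Delta$, and the main problem is to find the coefficient.
Faudree, Gy\'arf\'as, Schelp, and Tuza solved this problem for planar graphs.

\begin{thm}[Faudree \textit{et al.}~\cite{FGST}]\label{thm:planar}
Every planar graph satisfies $\sci\leq4\Delta+4$, and for each $\Delta$ there is a planar graph with $\sci=4\Delta-4$.
\end{thm}

We study the same problem for \emph{$k$-degenerate} graphs, in which every nonempty subgraph has a vertex of degree at most $k$.
Chang and Narayanan~\cite{CN} proved that $2$-degenerate graphs satisfy $\sci\leq10\Delta-10$, and Luo and Yu~\cite{LY} reduced this to $8\Delta-4$.
For general $k$, D\k{e}bski, Grytczuk, and \'Sleszy\'nska-Nowak~\cite{DGS} obtained the coefficient $4k-1$, and Yu~\cite{Yu} obtained $4k-2$.
Wang then sharpened the constant term.

\begin{thm}[Wang~\cite{Wang}]\label{thm:wang}
If $G$ is $k$-degenerate and $\Delta\geq k$, then $\sci\leq(4k-2)\Delta-2k^2+1$.
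\end{thm}

For $k=2$ this bound is $6\Delta-7$, and it has since been improved twice.

\begin{thm}\label{thm:five}
Let $G$ be a $2$-degenerate graph.
\begin{enumerate}
\item \textup{(Choi, Kim, Kostochka, and Raspaud~\cite{CKKR})} $\sci\leq5\Delta+1$.
\item \textup{(Yu and Yu~\cite{YY})} If $0<\varepsilon\leq\frac12$ and $\Delta$ is large in terms of $\varepsilon$, then $\sci\leq5\Delta-\Delta^{1/2-\varepsilon}+2$.
\end{enumerate}
\end{thm}

To our knowledge, Theorems~\ref{thm:wang} and~\ref{thm:five} are the best previous bounds for fixed $k$ and large $\Delta$.

For a lower bound, start with $K_{k,k}$ and give each of its two parts $\Delta-k$ new common neighbors.
This graph is $k$-degenerate, and its $2k\Delta-k^2$ edges conflict pairwise.
The case $k=2$, drawn in Figure~\ref{fig:example}, is the example from Theorem~\ref{thm:planar}.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.9]
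\node[big] (a) at (-1,1) {};
\node[big] (b) at (-1,-1) {};
\node[big] (c) at (1,1) {};
\node[big] (d) at (1,-1) {};
\draw (a)--(c)--(b)--(d)--(a);
\foreach \x in {1,2,3,4}{
  \node[small] (l\x) at (-1-0.8*\x,0) {};
  \node[small] (r\x) at (1+0.8*\x,0) {};
  \draw (a)--(l\x)--(b) (c)--(r\x)--(d);
}
\end{tikzpicture}
\caption{A $2$-degenerate graph with $\sci=4\Delta-4$, shown for $\Delta=6$.}
\label{fig:example}
\end{figure}

The coefficient for $2$-degenerate graphs was therefore known only to lie between $4$ and $5$.
Our main theorem determines it.

\begin{thm}\label{thm:main}
If $G$ is $2$-degenerate, then $\sci\leq4\Delta+O(\err)$.
\end{thm}

Part of the argument works for every $k$ and improves Theorem~\ref{thm:wang} when $\Delta$ is large.

\begin{thm}\label{thm:general}
Fix $k\geq2$. If $G$ is $k$-degenerate, then $\sci\leq(3k-1)\Delta+O(\err)$.
\end{thm}

Forests need at most $2\Delta-1$ colors~\cite{FGST}, so the construction above has the right coefficient for both $k=1$ and $k=2$.
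These turn out to be the only such cases.

\begin{thm}\label{thm:lower}
Fix $k\geq3$. For every $\Delta\geq3k+2$, there is a $k$-degenerate graph $G$ with maximum degree $\Delta$ and
\[
\sci\geq\left(2k+\frac14\left\lfloor\frac k3\right\rfloor\right)(\Delta-3k-1).
\]
\end{thm}

Our proof of Theorem~\ref{thm:main} uses terminology from the work of DeOrsey \textit{et al.}~\cite{DeOrsey} on sparse graphs of small maximum degree.
They view a graph as a system of branch vertices, threads, and pendant edges.
Each branch vertex is made responsible for the threads that end there, and the proof controls the size of these responsibility sets.
We use similar terms for large degree.
After a random partition, the edges in each main part form threads and pendant edges.
We then divide these edges into layers so that, within a layer, every vertex is responsible for at most one thread.
K\H{o}nig's theorem balances the responsibility here, whereas discharging is used in~\cite{DeOrsey}.

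Two ingredients are borrowed.
Dividing the edges into layers and vertex-coloring an auxiliary graph for each layer is the method behind Theorem~\ref{thm:planar}.
Splitting a graph at random with the Local Lemma is a standard device, used for instance by Alon~\cite{Alon} for linear arboricity.

Section~\ref{sec:general} contains the random partition and the proof of Theorem~\ref{thm:general}.
We reuse the partition to prove Theorem~\ref{thm:main} in Section~\ref{sec:two}, and we prove Theorem~\ref{thm:lower} in Section~\ref{sec:lower}.

\subsection{Preliminaries and Notation}

Graphs are finite and simple unless they are called multigraphs.
We write $[d]=\{1,\dots,d\}$.
Logarithms are natural, and implied constants depend only on $k$.

Let $G$ be $k$-degenerate, and fix an order $<$ on $V(G)$ in which every vertex has at most $k$ earlier neighbors.
The earlier neighbors of a vertex are its \emph{parents}, and the later neighbors are its \emph{children}.
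A \emph{grandparent} is a parent of a parent.
For an edge $e$, let $p(e)$ be its earlier endpoint and $c(e)$ its later endpoint.
Let $U(e)$ be the set of all parents of $p(e)$ and of $c(e)$.
Thus $|U(e)|\leq2k$ and $p(e)\in U(e)$.

For $X\subseteq V(G)$, let $E_X=\{e\in E(G):c(e)\in X\}$.
A partition of $V(G)$ gives in this way a partition of $E(G)$.
For a positive integer $d$, we call $X$ \emph{$d$-light} if every vertex of $G$ has at most $d$ children in $X$.
We call $X$ \emph{separated} if no vertex of $X$ has a parent or a grandparent in $X$.
When we speak of a strong coloring of $E_X$, conflicts are always taken in the whole graph $G$.

\begin{prop}\label{prop:conflict}
Let $e$ and $f$ be conflicting edges.
\begin{enumerate}
\item An endpoint of $f$ lies in $U(e)$, or an endpoint of $e$ lies in $U(f)$.
\item If $e,f\in E_X$ for a separated set $X$, then $p(f)\in U(e)$ or $p(e)\in U(f)$.
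\end{enumerate}
\end{prop}

\begin{proof}
Whether $e$ and $f$ share an endpoint or not, some endpoint $a$ of $e$ is adjacent to some endpoint $b$ of $f$.
By symmetry, assume $b<a$.
Then $b\in U(e)$, which proves the first item.
Every vertex of $U(e)$ is a parent or a grandparent of $c(e)$.
Under the hypothesis of the second item, it follows that $b\notin X$, and so $b=p(f)$.
\end{proof}

We use three classical results.
The two probabilistic ones can be found in~\cite{MR}.

\begin{thm}[K\H{o}nig~\cite{Konig}]\label{thm:konig}
A bipartite multigraph with maximum degree at most $d$ has a proper edge-coloring with $d$ colors.
\end{thm}

\begin{lem}[Chernoff bound]\label{lma:chernoff}
If $Y$ is a binomial random variable with mean $\mu$ and $0<\delta\leq1$, then $\Pr[Y>(1+\delta)\mu]\leq\exp(-\delta^2\mu/3)$.
\end{lem}

\begin{lem}[Lov\'asz Local Lemma]\label{lma:lll}
Consider finitely many events, each of probability at most $q$ and each mutually independent of all but at most $D$ of the others, where $D\geq1$.
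If $4qD\leq1$, then with positive probability none of them occurs.
\end{lem}

\section{Strong Edge-Coloring of $k$-Degenerate Graphs}\label{sec:general}

Let $G$ be a $k$-degenerate graph, ordered as above.
We first color $E_X$ when $X$ is light, and then partition $V(G)$ into light sets.

\begin{lem}\label{lma:greedy}
Let $X$ be a $d$-light set.
\begin{enumerate}
\item $E_X$ has a strong coloring with $4k(d+k)+1$ colors.
\item If $X$ is separated, then $E_X$ has a strong coloring with $(3k-1)d$ colors.
\end{enumerate}
\end{lem}

\begin{proof}
Each vertex of $G$ is incident with at most $d+k$ edges of $E_X$.
For distinct $e,f\in E_X$, draw an arc from $e$ to $f$ when $f$ has an endpoint in $U(e)$.
Every out-degree is at most $2k(d+k)$.
By Proposition~\ref{prop:conflict}, every conflicting pair is joined by an arc.
Hence every subgraph of the conflict graph on $E_X$ has average degree at most $4k(d+k)$, and the first item follows.

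For the second item, color the edges $e\in E_X$ greedily, in nondecreasing order of $p(e)$.
Suppose that $f$ is colored before $e$ and conflicts with it.
By Proposition~\ref{prop:conflict}, there are two cases.

\textbf{Case 1}: $p(f)\in U(e)$.
At most $2kd$ edges of $E_X$ have their earlier endpoint in $U(e)$, and $e$ is one of them.
This leaves at most $2kd-1$ possibilities for $f$.

\textbf{Case 2}: $p(f)\notin U(e)$ and $p(e)\in U(f)$.
Here $p(f)\neq p(e)$, so $p(f)<p(e)$ and $p(e)$ is not a parent of $p(f)$.
Thus $c(f)$ is one of the at most $d$ children of $p(e)$ in $X$, and $p(f)$ is one of the at most $k-1$ other parents of $c(f)$.
This gives at most $(k-1)d$ possibilities for $f$.

In total, at most $(3k-1)d-1$ colors are forbidden at $e$.
\end{proof}

\begin{lem}\label{lma:partition}
Let $\Delta$ be sufficiently large in terms of $k$, and set
\[
m=\left\lceil\left(\frac{\Delta}{\log\Delta}\right)^{1/3}\right\rceil,\qquad
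\mu=\frac{\Delta}{m},\qquad
d=\left\lfloor\mu+5\sqrt{\mu\log\Delta}\right\rfloor,\qquad
d_0=\left\lfloor2(k^2+k)\mu\right\rfloor.
\]
Then $V(G)$ has a partition into sets $X_0,X_1,\dots,X_m$ such that $X_0$ is $d_0$-light and each of $X_1,\dots,X_m$ is separated and $d$-light.
\end{lem}

\begin{proof}
Give each vertex a label from $[m]$, uniformly and independently.
A vertex is \emph{rejected} if it has the same label as one of its parents or grandparents.
Let $X_0$ be the set of rejected vertices.
For $i\in[m]$, let $X_i$ be the set of remaining vertices with label $i$.
The sets $X_1,\dots,X_m$ are separated by construction.

For a vertex $v$, let $A_v$ be the event that some label appears on more than $d$ children of $v$, or that more than $d_0$ children of $v$ are rejected.
It suffices to avoid all the events $A_v$.

The number of children of $v$ with a given label is stochastically dominated by a binomial variable with parameters $\Delta$ and $1/m$.
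Apply Lemma~\ref{lma:chernoff} with $\delta=5\sqrt{(\log\Delta)/\mu}$, which is at most $1$ for large $\Delta$.
The probability that some label appears on more than $d$ children of $v$ is then at most $m\Delta^{-25/3}\leq\Delta^{-8}$.

Next, reveal the labels in the order $<$.
Whether a vertex $x$ is rejected is known as soon as its label is revealed.
Since $x$ has at most $k^2+k$ parents and grandparents, it is rejected with probability at most $(k^2+k)/m$, whatever the earlier labels are.
The number of rejected children of $v$ is therefore stochastically dominated by a binomial variable with parameters $\Delta$ and $(k^2+k)/m$.
By Lemma~\ref{lma:chernoff} with $\delta=1$, it exceeds $d_0$ with probability at most $\exp(-(k^2+k)\mu/3)\leq\Delta^{-8}$.

Thus $\Pr[A_v]\leq2\Delta^{-8}$.
The event $A_v$ is determined by the labels within distance three of $v$.
It is therefore mutually independent of the events $A_w$ with $w$ at distance more than six from $v$, and these include all but at most $2\Delta^6$ of the events.
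As $4\cdot2\Delta^{-8}\cdot2\Delta^6\leq1$, Lemma~\ref{lma:lll} completes the proof.
\end{proof}

\begin{cor}\label{cor:reduction}
Let $0<a\leq3k$.
Suppose that, for every positive integer $d$ and every separated $d$-light set $X$, the set $E_X$ has a strong coloring with at most $ad$ colors.
Then
\[
\sci\leq a\Delta+O(\err).
\]
\end{cor}

\begin{proof}
Since $\sci\leq2\Delta^2$ by greedy coloring, bounded values of $\Delta$ are covered by the implied constant.
For large $\Delta$, take the partition from Lemma~\ref{lma:partition}.
Color $E_{X_0}$ by the first item of Lemma~\ref{lma:greedy}, and color $E_{X_1},\dots,E_{X_m}$ by the hypothesis, using pairwise disjoint sets of colors.
The result is a strong edge-coloring of $G$, and the number of colors is at most
\[
mad+4k(d_0+k)+1\leq a\Delta+5a\sqrt{\Delta m\log\Delta}+O(\Delta/m).
\]
By the choice of $m$, the last two terms are $O(\err)$.
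\end{proof}

Theorem~\ref{thm:general} follows from Corollary~\ref{cor:reduction} with $a=3k-1$ and the second item of Lemma~\ref{lma:greedy}.

\section{Strong Edge-Coloring of $2$-Degenerate Graphs}\label{sec:two}

When $k=2$, Lemma~\ref{lma:greedy} uses $5d$ colors on a separated $d$-light set.
We now reduce this to $4d$.
Throughout this section, $G$ is $2$-degenerate and $X$ is a separated $d$-light set.

\subsection{Threads and Layers}

Each edge of $E_X$ joins a vertex of $X$ to one of its parents, and that parent is outside $X$.
If $x\in X$ has exactly one parent, we call the edge to that parent \emph{pendant}.
If $x\in X$ has two parents $u<v$, we call the path $uxv$ a \emph{thread from $u$ to $v$}.
Its \emph{first edge} is $ux$, and its \emph{second edge} is $vx$.
These terms describe the graph formed by $E_X$; in $G$, the vertex $x$ may have large degree.
Every edge of $E_X$ is either pendant or lies in exactly one thread.

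We make the later end of each thread responsible for it.
That is, the \emph{responsibility set} $\Resp(v)$ consists of all threads from an earlier vertex to $v$.

\begin{lem}\label{lma:layers}
The set $E_X$ can be partitioned into $d$ layers $L_1,\dots,L_d$, some possibly empty, such that the following hold for every vertex $v$ and every $i\in[d]$.
\begin{enumerate}[(L1)]
\item At most one edge $e\in L_i$ has $p(e)=v$.
\item At most one thread of $\Resp(v)$ has an edge in $L_i$.
\end{enumerate}
\end{lem}

\begin{proof}
As in the usual proof of Petersen's $2$-factor theorem, we split each vertex in two.
Let $H$ be the bipartite multigraph with vertices $v^+$ and $v^-$ for each $v\in V(G)$, and with one edge $u^+v^-$ for each thread from $u$ to $v$.
Since $X$ is $d$-light, $H$ has maximum degree at most $d$.
By Theorem~\ref{thm:konig}, it has a proper edge-coloring $\varphi$ with colors from $[d]$.
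We regard $\varphi$ as a coloring of the threads.

Fix a vertex $v$, and let $S(v)=\{e\in E_X:p(e)=v\}$, so that $|S(v)|\leq d$.
Let $\Phi^+$ and $\Phi^-$ be the sets of colors that appear at $v^+$ and at $v^-$, respectively.
The set $S(v)$ consists of the first edges of the threads from $v$, the second edges of the threads to $v$, and the pendant edges at $v$.
Place these edges in layers by the following rules.

\begin{enumerate}[(R1)]
\item The first edge of a thread $T$ from $v$ goes into layer $\varphi(T)$.
\item The second edge of a thread $T$ to $v$ goes into layer $\varphi(T)$, provided that $\varphi(T)\notin\Phi^+$.
\item The remaining edges of $S(v)$ go into distinct layers with indices in $[d]\setminus(\Phi^+\cup\Phi^-)$.
\end{enumerate}

Rule (R1) uses each index in $\Phi^+$ exactly once, and (R2) uses each index in $\Phi^-\setminus\Phi^+$ exactly once.
The number of edges left for (R3) is
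\[
|S(v)|-|\Phi^+\cup\Phi^-|\leq d-|\Phi^+\cup\Phi^-|,
\]
so (R3) can be carried out.
The sets $S(v)$ partition $E_X$.
Applying the rules at every vertex therefore defines the layers, and (L1) holds.

To check (L2), keep the notation above and suppose that $T\in\Resp(v)$ has an edge in $L_i$.
The first edge of $T$ is in layer $\varphi(T)$.
Hence either $\varphi(T)=i$, or the second edge of $T$ was placed in $L_i$ by (R3) at $v$.

\textbf{Case 1}: $i\in\Phi^-$.
Rule (R3) at $v$ does not use the index $i$, so $\varphi(T)=i$.
Since $\varphi$ is proper at $v^-$, this determines $T$.

\textbf{Case 2}: $i\notin\Phi^-$.
No thread of $\Resp(v)$ has color $i$.
Rule (R3) at $v$ places at most one edge in $L_i$, and this edge determines $T$.
\end{proof}

It is important that the two edges of a thread may lie in different layers.
If they were kept together, then (L1) would require a proper edge-coloring of the multigraph obtained by replacing each thread with an edge.
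Three vertices joined pairwise by $d/2$ threads would then need $3d/2$ layers.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
By Corollary~\ref{cor:reduction}, it is enough to find a strong coloring of $E_X$ with $4d$ colors.
Take the layers from Lemma~\ref{lma:layers}.
We color each layer with its own four colors.

Fix $i\in[d]$.
Form $G_i$ from $G$ by adding the edge $uv$, if it is absent, whenever some thread from $u$ to $v$ has an edge in $L_i$.
A vertex has at most two earlier neighbors in $G$, and by (L2) it gains at most one more.
Greedy coloring in the order $<$ thus gives a proper vertex-coloring $\psi$ of $G_i$ with four colors.
Assign to each edge $e\in L_i$ the color $\psi(p(e))$.

Let $e,f\in L_i$ be conflicting edges.
By (L1), $p(e)\neq p(f)$.
By Proposition~\ref{prop:conflict} and symmetry, we may assume that $p(f)\in U(e)$.
If $p(f)$ is a parent of $p(e)$, then these two vertices are adjacent in $G$.
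Otherwise $p(f)$ is a parent of $c(e)$, so $p(e)$ and $p(f)$ are the two ends of the thread through $c(e)$.
This thread has the edge $e$ in $L_i$, so its ends are adjacent in $G_i$.
In both cases $\psi(p(e))\neq\psi(p(f))$, and the coloring of $L_i$ is strong.
\end{proof}

The error term in Theorem~\ref{thm:main} comes entirely from the random partition, since the bound $4d$ for a separated set has no error term.
We have not determined the true second-order term.
In particular, our argument does not decide whether every $2$-degenerate graph satisfies $\sci\leq4\Delta+O(1)$.

\section{A Lower Bound for $k$-Degenerate Graphs}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by linking two sets of about $2k\Delta$ pairwise conflicting edges.
If few colors are available, then the first set forces certain colors to repeat in the second, and this repetition leaves too few colors for a further group of edges.

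\subsection{The Construction}

Let $t=\lfloor k/3\rfloor$ and $n=\lfloor(\Delta-3k)/2\rfloor$.
Take disjoint sets $V_1,\dots,V_8$ of \emph{core vertices}, with
\[
|V_1|=|V_2|=|V_5|=|V_8|=t,\qquad|V_3|=k-2t,\qquad|V_6|=k-t,\qquad|V_4|=|V_7|=k.
\]
Make $V_1\cup V_2\cup V_3$ a clique, and add all edges between the two sets in each of the pairs
\[
(V_1\cup V_2\cup V_3,\ V_4),\qquad(V_4,\ V_5),\qquad(V_5,\ V_6),\qquad(V_5\cup V_6,\ V_7),\qquad(V_7,\ V_8).
\]
For $I\subseteq[8]$, an \emph{outer vertex of type $I$} is a new vertex with neighborhood $\bigcup_{i\in I}V_i$.
We write index sets without braces or commas.
Add $n$ outer vertices of each of the types
\[
135,\qquad235,\qquad128,\qquad68,\qquad6,
\]
and add $2n$ outer vertices of each of the types $4$ and $7$.

List the vertices of $V_1,\dots,V_8$ in this order, followed by the outer vertices.
Every vertex has at most $k$ earlier neighbors, so the graph is $k$-degenerate.
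Each core vertex has exactly $2n$ outer neighbors and at most $3k$ core neighbors, so all degrees are at most $\Delta$.
Let $G$ be the disjoint union of this graph and $K_{1,\Delta}$, which has maximum degree exactly $\Delta$.

An edge has \emph{type $(i,I)$} if it joins a vertex of $V_i$ to an outer vertex of type $I$.
The following is immediate from the construction.

\begin{prop}\label{prop:types}
Distinct edges of types $(i,I)$ and $(j,J)$ conflict if $j\in I$, if $i\in J$, or if $V_i$ is completely joined to $V_j$.
In particular, they conflict if $i=j$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:lower}}

\begin{proof}
Consider a strong edge-coloring of $G$ with $N$ colors.
Let $C_i$ be the set of colors on the edges between $V_i$ and the outer vertices.
By Proposition~\ref{prop:types}, $|C_i|=2n|V_i|$.
Also, the sets $C_1,C_2,C_3,C_4$ are pairwise disjoint, as are the sets $C_5,C_6,C_7$.
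Hence each of
\[
C=C_1\cup C_2\cup C_3\cup C_4\qquad\text{and}\qquad C'=C_5\cup C_6\cup C_7
\]
has size $4kn$ and misses exactly $s=N-4kn$ colors.
Let $W$ be the set of colors on the edges of types $(1,128)$ and $(2,128)$.

An edge of type $(5,135)$ cannot use a color from $C_1\cup C_3\cup C_4$, and it conflicts with every edge of type $(2,235)$.
So if its color is in $C$, that color appears on an edge of type $(2,128)$ and belongs to $W$.
The same argument applies to edges of type $(5,235)$, with the indices $1$ and $2$ exchanged.
Therefore $C_5\cap C\subseteq W$, and
\[
|C_5\setminus W|\leq s.
\]

The $tn$ edges of type $(8,68)$ have distinct colors.
By Proposition~\ref{prop:types}, none of these colors is in $C_6\cup C_7\cup W$.
Each of them thus lies in $C_5\setminus W$ or outside $C'$, which gives $tn\leq2s$.
Since $2n\geq\Delta-3k-1$, we conclude that
\[
N=4kn+s\geq\left(2k+\frac t4\right)2n\geq\left(2k+\frac t4\right)(\Delta-3k-1).\qedhere
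\]
\end{proof}

For $k\geq3$, Theorems~\ref{thm:general} and~\ref{thm:lower} place the best coefficient of $\Delta$ between $2k+\frac14\lfloor k/3\rfloor$ and $3k-1$.
We do not know its exact value for any such $k$.

\begin{thebibliography}{99}
\small
\setlength{\itemsep}{0em}

\bibitem{Alon} N. Alon, The linear arboricity of graphs, \textit{Israel J. Math.} \textbf{62} (1988), 311--325.

\bibitem{CN} G.J. Chang and N. Narayanan, Strong chromatic index of 2-degenerate graphs, \textit{J. Graph Theory} \textbf{73} (2013), 119--126.

\bibitem{CKKR} I. Choi, J. Kim, A.V. Kostochka, and A. Raspaud, Strong edge-colorings of sparse graphs with large maximum degree, \textit{European J. Combin.} \textbf{67} (2018), 21--39.

\bibitem{DGS} M. D\k{e}bski, J. Grytczuk, and M. \'Sleszy\'nska-Nowak, The strong chromatic index of sparse graphs, \textit{Inform. Process. Lett.} \textbf{115} (2015), 326--330.

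\bibitem{DeOrsey} P. DeOrsey, J. Diemunsch, M. Ferrara, N. Graber, S.G. Hartke, S. Jahanbekam, B. Lidick\'y, L. Nelsen, D. Stolee, and E. Sullivan, On the strong chromatic index of sparse graphs, \texttt{arXiv:1508.03515}.

\bibitem{EN} P. Erd\H{o}s, Problems and results in combinatorial analysis and graph theory, \textit{Discrete Math.} \textbf{72} (1988), 81--92.

\bibitem{FGST} R.J. Faudree, A. Gy\'arf\'as, R.H. Schelp, and Zs. Tuza, The strong chromatic index of graphs, \textit{Ars Combin.} \textbf{29B} (1990), 205--211.

\bibitem{FJ} J.-L. Fouquet and J.-L. Jolivet, Strong edge-colorings of graphs and applications to multi-$k$-gons, \textit{Ars Combin.} \textbf{16A} (1983), 141--150.

\bibitem{Konig} D. K\H{o}nig, \"Uber Graphen und ihre Anwendung auf Determinantentheorie und Mengenlehre, \textit{Math. Ann.} \textbf{77} (1916), 453--465.

\bibitem{LY} R. Luo and G. Yu, A note on strong edge-colorings of 2-degenerate graphs, preprint (2012).

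\bibitem{MR} M. Molloy and B. Reed, \textit{Graph Colouring and the Probabilistic Method}, Springer, Berlin, 2002.

\bibitem{Wang} T. Wang, Strong chromatic index of $k$-degenerate graphs, \textit{Discrete Math.} \textbf{330} (2014), 17--19.

\bibitem{Yu} G. Yu, Strong edge-colorings for $k$-degenerate graphs, \textit{Graphs Combin.} \textbf{31} (2015), 1815--1818.

\bibitem{YY} G. Yu and R. Yu, Strong edge-coloring of 2-degenerate graphs, \textit{Discrete Appl. Math.} \textbf{336} (2023), 11--14.

\end{thebibliography}

\end{document}
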